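\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Anharmonic sound damping in glasses:\\
A minimum network viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The anharmonic damping of hypersound in glasses is usually described with an adjustable thermal relaxation time. We calculate it for a disordered network with local cubic anharmonicity, keeping the full three-mode collision operator. The interactions that relax the thermal modes also damp the sound directly. As a result the viscosity cannot fall below $(8k_{\rm B}TMJ/3)^{1/2}$, where $M$ is the modulus and $J$ is a weighted inverse second moment of the vibrational spectrum. This limit contains no relaxation time and is optimal within a factor 1.23. For a density of states with a low-frequency plateau we also obtain the full frequency dependence, including a linewidth in $T^{1/2}\Omega^{3/2}$. Applied to densified silica, under conditions that we specify, the bound lowers the estimated difference between unrelaxed and measured velocities about eightfold.
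\end{abstract}

\maketitle

\section{Introduction}

A sound wave shifts the frequencies of the thermal vibrations, and their delayed return to equilibrium dissipates energy \cite{Akh39,Mar71}. Rat {\em et al.}\ found that this ``network viscosity'' can account for the whole Brillouin linewidth of densified silica, $d$-SiO$_2$ \cite{Rat05}. They wrote the internal friction at the angular frequency $\Omega$ as
\begin{equation}
Q^{-1}=A\,\Omega\tau_{\rm th}/(1+\Omega^2\tau_{\rm th}^2)\;, \label{debye}
\end{equation}
with $A$ proportional to a constant squared Gr\"uneisen parameter $\gamma^2$. They estimated $\gamma^2\approx8$ and, at room temperature, $\tau_{\rm th}\simeq5\times10^{-14}$ s. The unrelaxed velocity followed from $(v_\infty-v)/v\simeq A/2$. The same description was applied to vitreous silica \cite{Vac05}, and it remains in use for the thermal losses at sub-THz frequencies \cite{Ayr11,Wan23}. In it, $A$ and $\tau_{\rm th}$ are independent, so that any amount of damping is allowed.

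Microscopic theories have treated two processes separately. Fabian and Allen calculated the relaxation of the mode populations, giving each mode its own lifetime \cite{Fab99}. They remarked that internal friction has no analog of the minimum thermal conductivity. Tomaras {\em et al.}\ calculated the direct absorption of sound by pairs of modes, obtaining a linewidth in $T\Omega^2$ \cite{Tom10}. Near an elastic instability the latter approach gives $T^{1/2}\Omega^{3/2}$ \cite{Mar13}, a law which has been compared with measurements \cite{Fer13} and simulations \cite{Miz20}.

Here both processes are derived from one Hamiltonian. The first decreases with the strength of the collisions and the second increases with it. We show that their product is bounded from below, so that their sum has a minimum. The idea of such a feedback is due to work on fluids, where long-lived hydrodynamic waves add a term inversely proportional to the bare viscosity \cite{Kov11,Mar17}. Those are one-loop calculations with a wave-vector cut-off. The present result needs no cut-off, includes non-propagating modes and Bose statistics, and holds for the full collision operator with any density of states.

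We write the complex modulus as $M(\Omega)=M_0-i\Omega\eta(\Omega)$, with $\eta=\eta'+i\eta''$. Its relative changes being small,
\begin{equation}
Q^{-1}=\Omega\eta'/M\;,\qquad 2\Delta v/v=\Omega\eta''/M\;, \label{defs}
\end{equation}
where $M=\rho v^2$ and $\Delta v=v(\Omega)-v(0)$. Only anharmonic contributions are considered. As in \cite{Rat05,Fab99}, the acoustic strain is treated as uniform and heat conduction is neglected.

Section II defines the network and derives its viscosity. The lower bound is proved in Section III. In Section IV the kinetic equation is solved for a class of spectra, which shows how nearly the bound is attained. Section V returns to $d$-SiO$_2$, and Section VI discusses the scope of the results.

\section{Theoretical aspects}

\subsection{The network}

Consider a volume $V$ of glass with potential energy
\begin{equation}
U=\sum_b\left(\tfrac12y_b^2+\tfrac16\mu_by_b^3\right)\;. \label{U}
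\end{equation}
Each ``bond'' $b$ is a local deformation, such as a stretch or a bend. Its coordinate $y_b$ is linear in the displacements and includes the square root of the stiffness. The topology, masses, and stiffnesses are arbitrary. In terms of the mass-weighted normal coordinates $q_i$ and of the acoustic strain $\epsilon$,
\begin{equation}
y_b=\sum_i\omega_ie_i(b)\,q_i+(MV)^{1/2}s_b\,\epsilon\;. \label{y}
\end{equation}
The pattern $s_b$ includes the non-affine displacements. The vectors $e_i$ and $s$ are orthonormal, since the harmonic energy is $\frac12\sum_i\omega_i^2q_i^2+\frac12MV\epsilon^2$. The Gr\"uneisen parameters are
\begin{equation}
\gamma_i=-\frac{\partial\ln\omega_i}{\partial\epsilon}=-\tfrac12(MV)^{1/2}\sum_b\mu_bs_be_i(b)^2\;. \label{gamma}
\end{equation}
The local spectra are $g_b(\omega)=\sum_ie_i(b)^2\delta(\omega-\omega_i)$, and $g=V^{-1}\sum_bg_b$ is the density of states per unit volume. Two assumptions are made throughout.

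(a) The anharmonicity is weak, and the modes are extended enough for the $g_b$ to be bounded, continuous spectra on the scale of the linewidths. The golden rule and the kinetic equation then apply.

(b) The transition rates are local, {\em i.e.}, interference between different bonds is negligible in them.

Assumption (b) is controlled in the following case, which we adopt for definiteness. Let the $\mu_b$ be independent, with means $m_b$ and variances $\sigma_b^2\gg m_b^2$. Each rate is the square of a linear form in the $\mu_b$. Its average is thus a sum of single-bond terms in $\sigma_b^2$, plus a term of relative order $m^2/\sigma^2$ which is dropped. The average of (\ref{gamma}) is fixed by the $m_b$ alone, and $\gamma_i$ henceforth denotes this average.

\subsection{Direct absorption and mode lifetimes}

We set $x=\hbar\omega/2k_{\rm B}T$ and $S(\omega)=\sinh x/x$. The heat capacity of a mode is $c_i=k_{\rm B}/S_i^2$. We also define the even functions
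\begin{equation}
w_b(\omega)=\frac{g_b(|\omega|)}{S(\omega)}\;,\quad
h_b(\omega)=\int w_b(\omega')w_b(\omega-\omega')\,d\omega'\;.
\end{equation}
Integrals without limits run over the real axis. The Cauchy-Schwarz inequality gives $h_b(\omega)\le h_b(0)=\int w_b^2\,d\omega$.

In the harmonic network,
\begin{equation}
\langle y_b(t)y_b(0)\rangle=\tfrac12k_{\rm B}T\int e^{x}w_b(\omega)e^{-i\omega t}d\omega\;.
\end{equation}
A coordinate that enters $y_b$ with the coefficient $z_b$ is coupled by (\ref{U}) to the force $\frac12\sum_b\mu_bz_by_b^2$. By Wick's theorem and (b), the fluctuation spectrum of this force is $\Phi(\omega)=\frac\pi4(k_{\rm B}T)^2e^x\sum_b\sigma_b^2z_b^2h_b(\omega)$. The friction coefficient is therefore
\begin{equation}
\frac{\Phi(\omega)-\Phi(-\omega)}{2\hbar\omega}=S(\omega)\sum_bz_b^2\,t_b\,\frac{h_b(\omega)}{h_b(0)}\;, \label{fric}
\end{equation}
where each bond has the retardation time
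\begin{equation}
t_b=\frac\pi8\,\sigma_b^2\,k_{\rm B}T\,h_b(0)\;. \label{tb}
\end{equation}

Equation (\ref{fric}) is used twice. For the strain, $z_b=(MV)^{1/2}s_b$ and $\Omega$ is far below the thermal frequencies. This gives the viscosity due to direct absorption,
\begin{equation}
\eta_{\rm dir}=Mt_s\;,\qquad t_s=\sum_bs_b^2t_b\;. \label{dir}
\end{equation}
For a thermal mode, $z_b=\omega_ie_i(b)$. Its energy decays at the rate
\begin{equation}
D_i=\omega_i^2S_i\sum_be_i(b)^2t_b\frac{h_b(\omega_i)}{h_b(0)}\;\le\;\hat D_i\;, \label{D}
\end{equation}
where
\begin{equation}
\hat D_i=r_it_s\omega_i^2S_i\;,\qquad r_i=\frac{\sum_be_i(b)^2t_b}{\sum_bs_b^2t_b}\;. \label{r}
\end{equation}
The number $r_i$ compares two normalized averages of the same times. It equals 1 if the $t_b$ are all equal, and it is unchanged if all $\sigma_b$ are multiplied by a common factor.

\subsection{Population relaxation}

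Let $\theta_i$ be the relative change in the effective temperature of mode $i$. We use the scalar product $\langle\theta,\theta'\rangle=V^{-1}\sum_ic_i\theta_i\theta_i'$. The linearized kinetic equation \cite{Mar71} reads $\dot\theta=-L\theta-\gamma\dot\epsilon$, and the population changes produce the stress $-T\langle\gamma,\theta+\gamma\epsilon\rangle$. The collision operator $L$ is symmetric and non-negative. Energy conservation gives $L1=0$, so that only $\tilde\gamma_i=\gamma_i-\langle1,\gamma\rangle/\langle1,1\rangle$ contributes to the losses. Solving for $\epsilon\propto e^{-i\Omega t}$ and adding (\ref{dir}),
\begin{equation}
\eta=Mt_s+\eta_{\rm pop}\;,\quad
\eta_{\rm pop}=T\langle\tilde\gamma,(L-i\Omega)^{-1}\tilde\gamma\rangle\;. \label{eta}
\end{equation}
The two terms come from the off-diagonal and diagonal parts of the stress in the mode basis. The same separation is familiar for the heat current \cite{Sim19,Isa19}. The relaxation strength is
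\begin{equation}
A=T\langle\tilde\gamma,\tilde\gamma\rangle/M=\overline{\tilde\gamma^2}\,C_{\rm v}T/M\;, \label{A}
\end{equation}
where the bar is the average weighted by $c_i$.

To write $L$, count each mode twice, with frequencies $\pm\omega_i$ and the same $\theta_i$. Then $\phi_i=\omega_i\theta_i$ is odd. The equilibrium rate of a three-mode process is proportional to the product of the three factors $u_i=e_i(b)^2/S_i$, and
\begin{equation}
\langle\theta,L\theta\rangle=\frac{k_{\rm B}}{6V}\sum_b\frac{t_b}{h_b(0)}\,E_b\;, \label{L}
\end{equation}
\begin{equation}
E_b=\sum_{ijk}u_iu_ju_k\,\delta(\omega_i+\omega_j+\omega_k)(\phi_i+\phi_j+\phi_k)^2\;. \label{E}
\end{equation}
The prefactor is fixed by the terms in $\phi_i^2$, which must add up to $\langle\theta,D\theta\rangle$. Keeping only these terms is the single-mode approximation. We keep them all.

\section{The minimum viscosity}

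\subsection{A bound on the collisions}

We first show that for every $\theta$, every spectrum, and every temperature,
\begin{equation}
\langle\theta,L\theta\rangle\le\tfrac32\langle\theta,\hat D\theta\rangle\;. \label{Lbound}
\end{equation}
A direct use of the Cauchy-Schwarz inequality would give 3 instead of $3/2$. The gain comes from the oddness of $\phi$.

Take three positive numbers $w_1,w_2,w_3$ and three real ones $\phi_1,\phi_2,\phi_3$. Define
\begin{align}
\ell_{12}&=\frac{w_2\phi_1}{w_2+w_3}+\frac{w_1\phi_2}{w_1+w_3}\;,\\
P_{12}(\phi_1,\phi_2)&=w_2\phi_1^2+w_1\phi_2^2+\frac{4w_1w_2}{w_1+w_2}\phi_1\phi_2\;,
\end{align}
and similarly for the pairs 23 and 31. The form $P_{12}$ is non-negative because $2w_1w_2/(w_1+w_2)\le(w_1w_2)^{1/2}$. Comparing the coefficients of $\phi_1^2$, $\phi_2^2$, and $\phi_1\phi_2$, one verifies the identity
\begin{multline}
P_{12}(\phi_1,\phi_2)-4w_3\ell_{12}^2\\
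=P_{12}\Big(\frac{w_2-w_3}{w_2+w_3}\phi_1,\frac{w_1-w_3}{w_1+w_3}\phi_2\Big)\;.
\end{multline}
Hence $4w_3\ell_{12}^2\le P_{12}(\phi_1,\phi_2)$. Further, $\ell_{12}+\ell_{23}+\ell_{31}=\phi_1+\phi_2+\phi_3$, and the square of this sum is at most $3(\ell_{12}^2+\ell_{23}^2+\ell_{31}^2)$. It follows that
\begin{multline}
w_1w_2w_3(\phi_1+\phi_2+\phi_3)^2\\
\le\tfrac34\left(w_1w_2P_{12}+w_2w_3P_{23}+w_3w_1P_{31}\right). \label{point}
\end{multline}
This also holds if a weight vanishes, the left side being then zero.

Now fix a bond and set $w_n=w_b(\omega_n)$. A sum over modes with the weights $u_i$ is an integral $\int w_b\,d\omega$ of a normalized average over the modes of frequency $\omega$. Thus $E_b$ is the integral of the averaged left side of (\ref{point}) over the plane $\omega_1+\omega_2+\omega_3=0$. The first term on the right does not involve the third mode, so that $\omega_1$ and $\omega_2$ can be integrated independently. Its part in $\phi_1\phi_2$ is odd in $\omega_1$ and drops out. Each of its two other parts gives $h_b(0)\sum_iu_i\phi_i^2$. The three pairs contribute equally, and
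\begin{equation}
E_b\le\tfrac92\,h_b(0)\sum_iu_i\phi_i^2\;.
\end{equation}
The sum here counts each mode twice. Inserting this in (\ref{L}) and using (\ref{r}) proves (\ref{Lbound}).

\subsection{Consequences for the damping}

For any eigenvalue $\lambda\ge0$ of $L$ and $\Omega>0$, one has $(\lambda+\Omega)/(\lambda^2+\Omega^2)\ge1/(\lambda+\Omega)$. Together with the usual variational principle \cite{Zim60}, this gives for any real $\theta$
\begin{align}
(\eta_{\rm pop}'+\eta_{\rm pop}'')/T&\ge\langle\tilde\gamma,(L+\Omega)^{-1}\tilde\gamma\rangle\nonumber\\
&\ge2\langle\tilde\gamma,\theta\rangle-\langle\theta,(L+\Omega)\theta\rangle\;.
\end{align}
The last expression is linear in $\tilde\gamma$ and in $L$. It is thus legitimate to have replaced both by their averages over the $\mu_b$. We use (\ref{Lbound}) and choose $\theta_i=\tilde\gamma_i/(\frac32\hat D_i+\Omega)$. With (\ref{defs}), the result is
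\begin{equation}
Q^{-1}+\frac{2\Delta v}{v}\ge\Omega t_s+\frac{T}{MV}\sum_i\frac{c_i\tilde\gamma_i^2\,\Omega}{\Omega+\frac32r_it_s\omega_i^2S_i}\;. \label{allfreq}
\end{equation}

At $\Omega=0$ the same trial function gives
\begin{equation}
\eta_{\rm dir}\,\eta_{\rm pop}(0)\ge\tfrac23k_{\rm B}TMJ\;, \label{product}
\end{equation}
where
\begin{equation}
J=\frac1V\sum_i\frac{\tilde\gamma_i^2}{r_i\,\omega_i^2S_i^3}\;. \label{J}
\end{equation}
The time $t_s$ has cancelled. Since a sum of two positive terms is at least twice their geometric mean, we arrive at the main result,
\begin{equation}
\eta(0)\;\ge\;\eta_{\rm min}=\left(\tfrac83\,k_{\rm B}T\,M\,J\right)^{1/2}\;. \label{main}
\end{equation}

At given Gr\"uneisen parameters, no choice of the collision strength can bring the viscosity below (\ref{main}). Weak collisions leave the populations slow, and strong ones absorb the sound directly. For classical modes $J$ is a weighted integral of $g(\omega)/\omega^2$, the function that displays the boson peak, and $\eta_{\rm min}\propto T^{1/2}$.

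The minimum lies within the domain of the assumptions. If $\bar\omega$ is a typical mode frequency, (\ref{gamma}) and (\ref{tb}) give the classical orders of magnitude $t_s\sim k_{\rm B}T\sigma^2/\bar\omega$ and $J/M\sim m^2/\bar\omega^2$. The two terms of (\ref{eta}) are then comparable when $m^2/\sigma^2\sim\bar\omega t_s$. The parameter that controls (b) is thus the one that controls (a).

\section{Networks with a spectral plateau}

We now evaluate (\ref{eta}) for spectra that level off above a crossover $\omega_{\rm co}$. Let there be a finite number of bond types $\alpha$, with number densities $n_\alpha$ and local spectra
\begin{equation}
g_\alpha(\omega)=f(\omega/\omega_{\rm co})\,G_\alpha(\omega)\;.
\end{equation}
The $G_\alpha$ are continuous and positive on $[0,\omega_{\rm m}]$ and vanish beyond. The function $f$ obeys $0<f(\xi)\le1$ for $\xi>0$. It is $O(\xi^2)$ at small $\xi$ and tends to 1 at large $\xi$. We assume that the modes are uniformly spread over the bonds of each type. Then $\gamma$, $D$, and $\theta$ depend on frequency only. We take $\gamma(\omega)$ fixed and continuous.

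Consider the limit $\omega_{\rm co}\to0$ at fixed $T$. Let $g_0=\sum_\alpha n_\alpha G_\alpha(0)$ be the plateau height, $t_0=\sum_\alpha n_\alpha G_\alpha(0)t_\alpha/g_0$, and $\tilde\gamma_0=\tilde\gamma(0)\neq0$. We show that, at fixed $z=\Omega/t_0\omega_{\rm co}^2$,
\begin{equation}
\eta_{\rm pop}\simeq\frac{k_{\rm B}Tg_0\tilde\gamma_0^2}{t_0\,\omega_{\rm co}}F(z)\;,\quad
F(z)=\int_0^\infty\frac{f(\xi)\,d\xi}{\xi^2-iz}\;, \label{shape}
\end{equation}
with a relative error that tends to zero.

Set $p(\omega)=k_{\rm B}g/S^2$, $\psi=(pD)^{1/2}\theta$, and $Y=(p/D)^{1/2}\tilde\gamma$. Denote by $(\cdot,\cdot)$ the integral of a product over $[0,\omega_{\rm m}]$, and by $\|\cdot\|$ the $L^2$ norm. From (\ref{L}), the equation $(L-i\Omega)\theta=\tilde\gamma$ becomes
\begin{equation}
(1-K-i\Omega/D)\psi=Y\;,\qquad\eta_{\rm pop}=T(Y,\psi)\;, \label{psi}
\end{equation}
where $K$ has the kernel
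\begin{equation}
\frac{2\sum_\alpha\beta_\alpha w_\alpha(\omega)w_\alpha(\omega')[w_\alpha(\omega-\omega')-w_\alpha(\omega+\omega')]}{[d(\omega)d(\omega')]^{1/2}}\;.
\end{equation}
Here $\beta_\alpha=n_\alpha t_\alpha/h_\alpha(0)$ and $d=\sum_\alpha\beta_\alpha w_\alpha h_\alpha$.

As $\omega_{\rm co}\to0$ the $w_\alpha$ converge in $L^2$. The $h_\alpha$ thus converge uniformly, and they stay above some $h_{\rm min}>0$ on $[0,\omega_{\rm m}]$. It follows that $D/\omega^2$ remains between two positive constants. It also follows, by the Cauchy-Schwarz inequality in $\alpha$, that the kernel is bounded by $2w_{\rm max}^2/h_{\rm min}$. Since the kernel converges almost everywhere, $K$ converges in norm to a compact operator.

In that limit, (\ref{E}) vanishes only if $\phi(\omega)+\phi(\omega')=\phi(\omega+\omega')$ for almost all positive frequencies with $\omega+\omega'<\omega_{\rm m}$. This forces $\phi\propto\omega$. The zero eigenvalue of $1-K$ is therefore simple and isolated. For small $\omega_{\rm co}$ we then have $1-K\ge\kappa>0$, with $\kappa$ independent of $\omega_{\rm co}$, on the complement of the normalized null vector $\psi_0\propto(pD)^{1/2}$.

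Write $\psi=\psi_\perp+a\psi_0$, and note that $(Y,\psi_0)=0$. Multiplying (\ref{psi}) by $\psi^*$ and taking the real part of the integral gives $\|\psi_\perp\|\le\|Y\|/\kappa=O(\omega_{\rm co}^{-1/2})$. For $\Omega>0$, multiplying by $\psi_0$ instead gives $(\psi_0/D,\psi)=0$. Now $\|\psi_0/D\|=O(\omega_{\rm co}^{-1/2})$, while $(\psi_0/D,\psi_0)$ has a positive limit. Hence $a=O(\omega_{\rm co}^{-1})$. For $\Omega=0$ we can take $a=0$.

With $R=D/(D-i\Omega)$, Eq.~(\ref{psi}) yields
\begin{equation}
(Y,\psi)=(Y,RY)+(RY,K\psi_\perp)+a\,(Y,(R-1)\psi_0)\;.
\end{equation}
The kernel is bounded, $|R|\le1$, and $\int|Y|\,d\omega=O(|\ln\omega_{\rm co}|)$. The second term is thus $O(\omega_{\rm co}^{-1/2}|\ln\omega_{\rm co}|)$. The third is $O(1)$, because $Y\psi_0$ is bounded and $\int|R-1|\,d\omega=O(\Omega^{1/2})=O(\omega_{\rm co})$. The first term equals $\int p\tilde\gamma^2d\omega/(D-i\Omega)$ and is of order $\omega_{\rm co}^{-1}$. Setting $\omega=\xi\omega_{\rm co}$ in it, with $D/\omega^2\to t_0$, dominated convergence gives (\ref{shape}).

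Two consequences follow. First, the same substitution in (\ref{J}) shows that $\eta_{\rm pop}(0)\simeq k_{\rm B}TJ/t_s$. Adjusting the overall size of the $\sigma_b$ then brings $\eta(0)$ down to $2(k_{\rm B}TMJ)^{1/2}$, the $m_b$ being taken small enough for this to occur at weak coupling. The constant in (\ref{main}) therefore cannot be raised by more than a factor $(3/2)^{1/2}<1.23$.

Second, $F$ replaces the Debye function of (\ref{debye}). For a Debye spectrum that turns abruptly flat, $f=\min(\xi^2,1)$, one finds
\begin{equation}
F=1-\zeta\arctan(1/\zeta)+(\arctan\zeta)/\zeta\;,
\end{equation}
with $\zeta=(-iz)^{1/2}$. For any $f$, $F\simeq\frac\pi2e^{i\pi/4}z^{-1/2}$ at large $z$, so that
\begin{equation}
Q^{-1}\simeq\Omega t_s+\frac{\pi}{2\sqrt2}\,\frac{k_{\rm B}Tg_0\tilde\gamma_0^2}{M}\left(\frac{\Omega}{t_0}\right)^{1/2}\;. \label{half}
\end{equation}
In this range $2\Delta v/v$ equals the second term. For classical modes, (\ref{tb}) gives $t_s,t_0\propto T$. When $\eta_{\rm pop}(0)$ dominates, the linewidth $\Omega Q^{-1}/2$ then passes through three regimes as $\Omega$ increases: $T^0\Omega^2$, $T^{1/2}\Omega^{3/2}$, and $T\Omega^2$.

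\section{Application to densified silica}

We take $T=300$ K and use the values of \cite{Rat05}: $\rho=2.60$ g/cm$^3$, $v\simeq6.89$ km/s, $\Omega/2\pi\simeq41.3$ GHz, and a Debye velocity given by $v_{\rm D}^3=0.322\,v^3$. Thus $M=1.23\times10^{11}$ Pa. The half-width is below 20 MHz, which means
\begin{equation}
\eta'\le4.6\times10^{-4}\ {\rm Pa\,s}\;. \label{obs}
\end{equation}
Let $r$ be an upper limit of the $r_i$.

A first consequence needs no information on the $\gamma_i$. From (\ref{eta}), $t_s\le\eta'/M\le3.7\times10^{-15}$ s. By (\ref{D}), the modes at the 9 meV crossover of $d$-SiO$_2$ then have an energy lifetime of at least $1.4/r$ ps. For $r=1$ this is nearly thirty times the fitted $\tau_{\rm th}$.

To use (\ref{main}), suppose that the mean of $\tilde\gamma_i^2$ at frequency $\omega$ does not increase with $\omega$. This includes the constant value assumed in \cite{Rat05}. As $1/\omega^2S$ also decreases, the two functions have a non-negative covariance, and
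\begin{equation}
J\ge\overline{\tilde\gamma^2}\,I/r\;,\qquad I=\int_0^\infty\frac{g\,d\omega}{\omega^2S^3}\;.
\end{equation}
We estimate $I$ with the Debye spectrum. There are $n=2.35\times10^{29}$ modes per m$^3$, and $\omega_{\rm D}=7.9\times10^{13}$ s$^{-1}$. The mean of $S^{-3}$ over $[0,\omega_{\rm D}]$ is 0.86. Hence $I=0.86\times3n/\omega_{\rm D}^2\simeq98$ s$^2$/m$^3$, and
\begin{equation}
\eta_{\rm min}\gtrsim3.65\times10^{-4}\,\big(\overline{\tilde\gamma^2}/r\big)^{1/2}\ {\rm Pa\,s}\;. \label{num}
\end{equation}
A Gr\"uneisen spread of order one thus requires a viscosity of the observed size, without any adjusted time.

In \cite{Rat05}, $A=\gamma^2C_{\rm v}Tv/2\rho v_{\rm D}^3$. Comparing with (\ref{A}), $\gamma^2=8$ corresponds to $\overline{\tilde\gamma^2}=12.4$. Equation (\ref{num}) then requires $1.3\times10^{-3}\,r^{-1/2}$ Pa\,s. As that fit has $\Omega\tau_{\rm th}\simeq0.01$, its static viscosity obeys (\ref{obs}). The published parameters are thus incompatible with the present theory unless $r$ is about 8 or more.

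Identifying the Brillouin viscosity with $\eta(0)$, as that analysis does, we obtain instead
\begin{equation}
\overline{\tilde\gamma^2}\lesssim1.6\,r\;,\qquad(v_\infty-v)/v\lesssim0.4\,r\ \%\;. \label{vinf}
\end{equation}
Here we used the usual specific heat of silica, 740 J/kg\,K, with which $\gamma^2=8$ gives 2.9\,\%. For $r\simeq1$, most of the difference between the unrelaxed and measured velocities found in \cite{Rat05} disappears.

The identification with $\eta(0)$ is approximate. Near the minimum $t_s\simeq\eta/2M$, and the modes too slow to follow the sound, $\omega<(\Omega/t_s)^{1/2}$, carry less than a fifth of $I$. A measurement of $\Delta v$ between ultrasonic and Brillouin frequencies would allow using (\ref{allfreq}) instead.

\section{Discussion}

Two points call for comment: the status of the results, and their relation to the observed dependences on $T$ and $\Omega$.

Equations (\ref{allfreq}) to (\ref{main}) follow from assumptions (a) and (b) with no further approximation. They are results of kinetic theory, and we do not claim them for arbitrary anharmonic solids. In particular, (b) fails in crystals. The numbers of Section V are less secure than the inequalities. They suppose that (b) describes $d$-SiO$_2$, they use a Debye estimate of $I$, and $r$ has not been measured. The $r_i$ and the interference terms could both be calculated for an atomistic model. No new measurement or simulation is reported here.

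By (\ref{tb}) and (\ref{D}), the lifetimes of the low-frequency modes vary as $1/T$ in the classical regime. They vary as $1/T^2$ when the spectrum is flat over a range wider than $k_{\rm B}T/\hbar$. These are the powers found for $\tau_{\rm th}$ in \cite{Rat05} and \cite{Vac05}, respectively, and neither requires localized modes. The comparison is only qualitative, since a time fitted with (\ref{debye}) mixes the two terms of (\ref{eta}).

The exponents of the intermediate regime in (\ref{half}) are those of \cite{Mar13}, but they require only a plateau in $g(\omega)$. Observing them would thus not by itself establish an elastic instability. Our mechanism concerns longitudinal waves, because the shear Gr\"uneisen parameters of diffusive modes vanish by isotropy \cite{Fab99}. For shear waves such modes do not contribute to $J$, and we do not explain the transverse spectra of \cite{Miz20}. Comparing the two polarizations would help to distinguish the mechanisms.

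In conclusion, the strength and the time scale of the network viscosity are not independent once the direct absorption is included. A network with local anharmonicity does have a minimum internal friction at low frequency, and its sound damping places an upper limit on the weighted spread of its Gr\"uneisen parameters.

\end{document}
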